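\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Corollary}[Theorem]{Corollary}
\newtheorem{Fact}[Theorem]{Fact}
\newtheorem{Question}[Theorem]{Question}
\theoremstyle{definition}
\newtheorem{Definition}[Theorem]{Definition}
\newtheorem{Proviso}{Proviso}

\newcommand{\fo}{\mathrm{FO}}
\newcommand{\lfp}{(\mathrm{FO}+\mathrm{LFP})}
\newcommand{\iter}{(\mathrm{FO}+\mathrm{ITER})}
\newcommand{\fpc}{(\mathrm{FO}+\mathrm{COUNT}+\mathrm{LFP})}
\newcommand{\ptime}{\mathrm{P}}
\newcommand{\pspace}{\mathrm{PSPACE}}
\newcommand{\Mod}{\mathrm{Mod}}
\newcommand{\Val}{\mathrm{Val}}
\newcommand{\lab}{\mathrm{lab}}
\newcommand{\Linf}{L_{\infty,\omega}^{\omega}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\ep}{\varepsilon}

\title{\bf McColm's Conjecture for Finitely Axiomatizable Classes}
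\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Gurevich, Immerman and Shelah refuted McColm's conjecture with a class of
finite graphs on which some positive elementary induction is unbounded,
although least fixed point logic is no stronger there than first-order logic.
We show that the class of \emph{all finite models of a single first-order
sentence} can have both properties. The proof encodes a computation so that
one sentence checks all of it, while a formula with $k$ variables can read
only a part that depends on $k$.
\end{abstract}

\section{Introduction}

Consider two conditions on a class $K$ of finite structures.
\begin{description}
\item[M1] Each positive elementary induction closes on $K$ within a bounded
number of stages.
\item[M2] $\fo=\lfp$ on $K$.
\end{description}
The first implies the second, and McColm \cite{McC} conjectured the converse.
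With the infinitary logic $\Linf$ in place of $\lfp$, the two conditions are
indeed equivalent \cite{McC,KV}. For $\lfp$ itself, Gurevich, Immerman and
Shelah \cite{GIS} gave two counterexamples. Shelah \cite{She} later used a
related coding to compare least and partial fixed points.

The conjecture has since been proved for several kinds of well-behaved
classes. Lindell and Weinstein \cite{LW} obtained it from decidability of the
first-order theory. Bhaskar and Kruckman \cite{BK} obtained it when the limit
theory lacks any one of the order property, the independence property, the
strict order property and the tree property of the second kind. The case of
ordered structures is the Ordered Conjecture of Kolaitis and Vardi \cite{KV}.
Special cases of it are known \cite{DLW,CF}, and a counterexample would
separate $\ptime$ from $\pspace$ \cite{DH}.

This paper is about finitely axiomatizable classes. The deterministic
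construction of \cite{GIS} runs through all fixed point formulas and stores
their truth values in the sizes of larger and larger cliques. It works because
a formula with $k$ variables does not notice when cliques with at least $k$
vertices are enlarged. For the same reason, no axiom can say that the stored
values are correct. To our knowledge, no earlier counterexample is finitely
axiomatizable.

Our main result, Theorem \ref{main}, is that M2 does not imply M1 even for the
class of finite models of one first-order sentence about directed graphs. The
proof occupies Section \ref{construction}. It gives more: any finitely
axiomatizable class of ordered structures can be enlarged, by attaching new
elements to its members, to a finitely axiomatizable class that satisfies M2.
The ordered part can be made to contain at least $n^{1/F(n)}$ of the $n$
elements, where $F$ is any computable, nondecreasing, unbounded function.

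In Section \ref{consequences} we deduce that every recursively enumerable
class is a relativized reduct of a finitely axiomatizable class that satisfies
M2. We also show that two natural strengthenings of our result would each
imply $\ptime\ne\pspace$. One is to make the ordered part as large as $n^\ep$.
The other is to add counting to the logic, as \cite{GIS} do for their
counterexample.

Several ideas in the proof come from earlier work. From \cite{GIS} we take the
plan of storing answers where only formulas with more variables can reach
them. We hide a bit as a parity, following Cai, F\"urer and Immerman
\cite{CFI}. We multiply hidden bits share by share, as in secure multiparty
computation \cite{GMW}, and the resulting encoding is analogous to a
zero-knowledge proof; cf.\ \cite{IKOS}. We evaluate fixed points on types, as
Abiteboul and Vianu do \cite{AV}. Grohe \cite{Gro} showed earlier that a
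$k$-variable theory with few types can force its models to be very large. Here
one sentence has to control the types of all its models for every $k$ at once.

\section{Background}

\begin{Proviso}
All structures, and thus all models, are finite. Vocabularies are finite and
relational. Classes are isomorphism-closed, and $\Mod(\Phi)$ is the class of
models of $\Phi$. An ordered structure with $m$ elements is identified with
its copy on $\{0,\dots,m-1\}$.
\end{Proviso}

Let $\psi(X,\bar x)$ be a first-order formula, positive in a relation variable
$X$ whose arity is the length of $\bar x$. Its \emph{stages} in a structure
are $X_0=\emptyset$ and $X_{i+1}=\{\bar a\mid\psi(X_i,\bar a)\}$. Their union
is the \emph{least fixed point} of $\psi$, and $\lfp$ is the closure of
first-order logic under the formation of such fixed points. A class has
\emph{unbounded inductions} if, for some $\psi$, the number of distinct stages
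is unbounded on it.

We write ``$\fo=\lfp$ on $K$'' if every $\lfp$ formula, free variables
allowed, is equivalent on $K$ to a first-order formula. Finitely many
exceptions, up to isomorphism, do no harm to such an equivalence, because on
finitely many structures every isomorphism-invariant relation is first-order
definable. As in \cite{GIS}, $\iter$ is partial fixed point logic, and $\fpc$
is fixed point logic with counting quantifiers and an ordered number sort as
large as the universe.

\begin{Fact}[\cite{Imm,Bar,KV}]\label{normal}
Every $\lfp$ formula is equivalent to one built by first-order operations from
atomic formulas and least fixed points of first-order formulas $\psi(X,\bar x)$
that have no further free variables. For each such $\psi$ there is a $k$ such
that every stage of $\psi$ is defined by a first-order formula with $k$
variables.
\end{Fact}

\begin{Fact}[\cite{Imm,Var,AV}]\label{capture}
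On ordered structures, $\lfp$ captures $\ptime$ and $\iter$ captures
$\pspace$. If $\ptime=\pspace$, the two logics are equivalent on all
structures.
\end{Fact}

\begin{Fact}[\cite{Kol}, with Fact \ref{capture}]\label{implicit}
Given finitely many polynomial-time queries on ordered $\tau$-structures,
there is a first-order sentence in a larger vocabulary that is satisfied by
exactly one expansion of each ordered $\tau$-structure. This expansion is
computable in polynomial time, and the given queries are among its relations.
\end{Fact}

\section{The Construction}\label{construction}

\begin{Theorem}\label{main}
There is a first-order sentence $\Psi$ about directed graphs such that
$\Mod(\Psi)$ has unbounded inductions and $\fo=\lfp$ on $\Mod(\Psi)$. The
translation from $\lfp$ to $\fo$ is computable.
\end{Theorem}

We derive this from a more general statement.

\begin{Theorem}\label{general}
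Let $\Phi_0$ be a first-order sentence of vocabulary $\tau_0$ all of whose
models are ordered, and let $F:\mathbb N\to\mathbb N$ be computable,
nondecreasing and unbounded. There is a first-order sentence $\Phi$, whose
vocabulary includes $\tau_0$ and a unary predicate $B$, such that:
\begin{enumerate}
\item $\Mod(\Phi_0)$ is the class of $\tau_0$-reducts of the substructures
$A|B$ with $A\models\Phi$.
\item $\fo=\lfp$ on $\Mod(\Phi)$, by a computable translation.
\item If $A\models\Phi$ and $m=|B^A|$ is large enough, then $A$ has at most
$m^{F(m)}$ elements.
\end{enumerate}
\end{Theorem}

The proof has four steps. We attach a binary tree to a model of $\Phi_0$,
write the outcomes of computations on its nodes, and express their correctness
by quadratic equations (Section \ref{plain}). We split each unknown into
shares, using more shares for deeper nodes (Section \ref{shares}). We describe
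the shared solution by one sentence and determine all its models (Section
\ref{axioms}). Finally, we show that any fixed point formula can be evaluated
in these models in time polynomial in $m$ (Section \ref{see}). Its truth value
is therefore written on the tree, at a depth where some first-order formula
can read it.

\subsection{With the Answers in Plain View}\label{plain}

For a size $m$, put $\lambda=\lfloor\log_2m\rfloor$. Fix a nondecreasing,
unbounded integer function $p=p(m)$, computable in time polynomial in $m$,
such that
\[ 5p^4\le\lambda \qquad\text{and}\qquad p^2\le F(m). \]
(To meet the second condition, compute $F(0),\dots,F(m)$ in turn, stop after
$m$ steps, and use the largest value found.) Put $h=p\lambda$. Until Section
\ref{proofs} we assume that $m$ is at least a suitable constant $m_0$. In
particular, $p\ge1$ and $h<m$.

A \emph{base} $M$ is a model of $\Phi_0$ of size $m\ge m_0$, expanded as in
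Fact \ref{implicit} by a finite list of polynomial-time numerical predicates.
The list provides addition, the bit predicate, the numbers $\lambda,p,h$, and
the function $j\mapsto\lfloor j/\lambda\rfloor$. It has a few more members,
named in Section \ref{axioms}, which depend only on the function $p$. Elements
of $M$ are called \emph{numbers}.

Let $V=V(M)$ be the disjoint union of $M$ and the set of binary strings of
length less than $h$, called \emph{nodes}. The relations of $V$ are those of
$M$, the set $B$ of numbers, the prefix order on nodes, and the graph of the
depth function $t\mapsto|t|$ from nodes to numbers. Nothing distinguishes the
two children of a node. Up to isomorphism, the structures $V(M)$ are the
models of a first-order sentence.

An \emph{orientation} is a set $O$ of nodes that omits the root and contains
exactly one child of each inner node. It gives every node a \emph{name}: the
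$j$th bit of the name of $t$ is 1 if the ancestor of $t$ at depth $j$ is in
$O$. The \emph{standard} orientation gives each string itself as its name.
Every orientation is mapped to the standard one by an automorphism of $V$.

Fix a usual enumeration of Turing machines with two input tapes. The
\emph{table} of an orientation is the set $Y$ of nodes whose name has the form
$1^\mu0y$, where machine number $\mu$ accepts the input $(M,y)$ within
$2^{|y|}$ steps.

A \emph{definable system} is given by fixed first-order formulas that define,
in each $V(M)$, a set of tuples called \emph{unknowns} and a set of
\emph{equations}. An equation is a tuple $e=(u,v,w,b)$, where $u,v,w$ are
unknowns, not necessarily distinct, and $b\in\{0,1\}$. It stands for
\[ uv+w=b \quad\text{over }\mathbb F_2 . \]

\begin{Lemma}\label{system}
There is a definable system, with distinct unknowns $O_t$ and $Y_t$ definable
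from each node $t$, whose solutions restrict on these unknowns to exactly the
pairs consisting of an orientation and its table.
\end{Lemma}

\begin{proof}
Given an orientation $O$, a linear order on $V$ is first-order definable: put
the numbers first, and order the nodes lexicographically by name. The table is
computable in time polynomial in the size of $V$. By Fact \ref{implicit} there
is a sentence $\theta(O,Y,\bar Z)$ such that $(V,O,Y)$ has an expansion
satisfying $\theta$ if and only if $O$ is an orientation and $Y$ is its table.
Write $\theta$ using $\neg$, $\wedge$ and $\exists$.

View all of $V$ as one tree with root $0$, in which the only child of a number
$i<m-1$ is $i+1$ and the only child of $m-1$ is the empty string. Take an
unknown for each atomic statement about $O,Y,\bar Z$, and an unknown
$[\chi(\bar a)]$ for each subformula $\chi$ of $\theta$ and each assignment
$\bar a$. For each subformula $\exists z\,\chi$, each $\bar a$ and each
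$t\in V$, take a further unknown $[\chi,\bar a,t]$, meant to say that there is
a witness $z$ in the subtree rooted at $t$. Impose these conditions.
\begin{itemize}
\item For atomic $\chi$, $[\chi(\bar a)]$ equals the corresponding unknown or,
if $\chi$ is in the vocabulary of $V$, its truth value.
\item Negations and conjunctions obey their truth tables.
\item $[\chi,\bar a,t]$ is the disjunction of $[\chi(t,\bar a)]$ and the
$[\chi,\bar a,t']$ for the children $t'$ of $t$. If there are two children, we
list this condition once for each ordering of them.
\item $[\exists z\,\chi(z,\bar a)]=[\chi,\bar a,0]$, and $[\theta]=1$.
\end{itemize}
The solutions correspond to the expansions of $V$ that satisfy $\theta$.

Each condition involves at most four unknowns, and can be written as boundedly
many equations with auxiliary unknowns of its own. Indeed, $uv+w=0$ is an
and-gate, $uu+w=1$ is a not-gate, and the pair $ww+w'=1$, $ww'+w=1$ forces
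$w=1$. Every unknown is specified by one of boundedly many tags, which we take
to be numbers, and a tuple over $V$ of bounded length. So the system is
definable.
\end{proof}

Fix this system. For every unknown $v$, add the trivial equation
$e_v=(v,v,v,0)$. Define the \emph{width} of $v$ by
\[ p_v=\begin{cases}
1+\lfloor|t|/\lambda\rfloor&\text{if $v$ is $O_t$ or $Y_t$},\\
p&\text{otherwise.}\end{cases} \]
Thus $1\le p_v\le p$, and $p_v$ is first-order definable from $v$.

\subsection{Values Replaced by Shares}\label{shares}

The value of $v$ will be a sum of $p_v$ shares. A product of two values is
then the sum of a matrix of products of shares. We certify an equation by
exhibiting a suitable matrix as the boundary of a flow, which can be checked
one entry at a time.

Let $I=\{0,\dots,p-1\}$ and $I_v=\{0,\dots,p_v-1\}$. All vector spaces are
over $\mathbb F_2$. For $T\subseteq I$, let $C_d(T)$ have as its basis the
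subsets of $T$ with $d+1$ elements. We write $[i]$ for the basis vector
$\{i\}$. Let $D_d(T)$ have as its basis the symbols $\sigma\otimes\tau$, where
$\sigma,\tau$ are nonempty subsets of $I$, $|\sigma|+|\tau|=d+2$, and \emph{at
least one} of $\sigma,\tau$ is contained in $T$. Extend $\otimes$ bilinearly.

The boundary $\partial\sigma$ is the sum of the sets obtained by deleting one
element of $\sigma$, except that $\partial[i]=0$. Put
$\partial(\sigma\otimes\tau)=\partial\sigma\otimes\tau+\sigma\otimes\partial\tau$.
For $y$ in $C_0(I)$ or $D_0(I)$, let $\ep(y)$ be the sum of its coefficients.
Then $\partial\partial=0$, $\ep\partial=0$ and $\ep(x\otimes y)=\ep(x)\ep(y)$.

\begin{Lemma}\label{acyclic}
An element of $C_0(T)$ or $D_0(T)$ on which $\ep$ vanishes is the boundary of
an element of $C_1(T)$ or $D_1(T)$, respectively. An element of $D_1(T)$ with
boundary $0$ is the boundary of an element of $D_2(T)$.
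\end{Lemma}

\begin{proof}
If $T$ is empty, all the spaces are zero. Otherwise let $\Delta_T$ be the face
spanned by $T$ in the simplex $\Delta_I$. Our complexes are the cellular chain
complexes of $\Delta_T$ and of
$(\Delta_T\times\Delta_I)\cup(\Delta_I\times\Delta_T)$. The first space is
convex, and the second is a union of two convex sets with a common point. Both
are contractible, so their reduced homology vanishes.
\end{proof}

\begin{Definition}
A \emph{configuration} $c=(x,f)$ consists of a vector $x_v\in C_0(I_v)$ for
each unknown $v$ and a vector $f_e\in D_1(I)$ for each equation $e$. The
\emph{value} of $v$ in $c$ is $\ep(x_v)$. The configuration is \emph{valid at}
$e=(u,v,w,b)$ if
\begin{equation}\label{valid}
\partial f_e=x_u\otimes x_v+(x_w+b[0])\otimes[0].
\end{equation}
It is \emph{valid} if it is valid at every equation.
\end{Definition}

Applying $\ep$ to (\ref{valid}) shows that the values in a valid configuration
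solve the system. Every solution arises in this way: let $x_v$ be $[0]$ times
the value of $v$, and let $f_e=0$.

Next we define a group that redistributes shares. Let $\Gamma$ consist of all
pairs $(a,g)$, where $a_v\in C_1(I_v)$ for each unknown and $g_e\in D_2(I)$
for each equation. With $e=(u,v,w,b)$, put
\begin{equation}\label{product}
(a',g')(a,g)=(a+a',g''),\qquad g''_e=g_e+g'_e+a'_u\otimes a_v .
\end{equation}
The last term is bilinear, so this is a group, with identity $1=(0,0)$. Define
$(a,g)(x,f)=(x^*,f^*)$ by
\begin{equation}\label{action}
\begin{aligned}
x^*_v&=x_v+\partial a_v,\\
f^*_e&=f_e+a_u\otimes x_v+(x_u+\partial a_u)\otimes a_v
        +a_w\otimes[0]+\partial g_e .
\end{aligned}
\end{equation}
Applying $(a,g)$ and then $(a',g')$ differs from applying $(a+a',g+g')$ only
in the $f_e$, and there by
\[ a'_u\otimes\partial a_v+\partial a'_u\otimes a_v=\partial(a'_u\otimes a_v). \]
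Hence (\ref{action}) is an action of $\Gamma$ on the set of all
configurations. It preserves values. It also preserves validity at each $e$,
because both sides of (\ref{valid}) change by
\[ \partial a_u\otimes x_v+(x_u+\partial a_u)\otimes\partial a_v
   +\partial a_w\otimes[0]. \]

The coefficient positions of the $x_v,f_e$ and of the $a_v,g_e$ are called
\emph{coordinates}. Configurations are arbitrary 0-1 functions on the
coordinates of the first kind, and elements of $\Gamma$ are arbitrary 0-1
functions on those of the second kind. A set $U$ of coordinates is
\emph{closed} if $(\gamma'\gamma)|U$ is determined by $\gamma'|U$ and
$\gamma|U$, and $(\gamma c)|U$ is determined by $\gamma|U$ and $c|U$. For
closed $U$, the restrictions $\gamma|U$ form a quotient group $\Gamma_U$ of
$\Gamma$, which acts on the restrictions $c|U$. Unions of closed sets are
closed. So are intersections: a function on a Cartesian product that is
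determined by the arguments in $U$, and also by those in $U'$, is determined
by the arguments in $U\cap U'$.

For an equation $e$ and $S\subseteq I$, let $R(e,S)$ consist of
\begin{itemize}
\item the coordinates of $x_v$ and $a_v$ at sets that meet $S$, for each
unknown $v$ occurring in $e$;
\item the coordinates of $f_e$ and $g_e$ at those $\sigma\otimes\tau$ for
which both $\sigma$ and $\tau$ meet $S$.
\end{itemize}
Restricting to $R(e,S)$ amounts to reducing these vectors modulo the spaces
$C_d(I\setminus S)$ and $D_d(I\setminus S)$. Both $\partial$ and $\otimes$ are
well defined on the quotients, so $R(e,S)$ is closed by (\ref{product}) and
(\ref{action}). For a set $E$ of equations, put
$R(E,S)=\bigcup_{e\in E}R(e,S)$. Observe that
\begin{equation}\label{pairs}
R(e,S)=\bigcup_{i,j\in S}R(e,\{i,j\}),
\end{equation}
and that the coefficient of $[i]\otimes[j]$ on either side of (\ref{valid}) is
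determined by $c|R(e,\{i,j\})$.

The next lemma says that a disagreement between two configurations can be
pushed out of sight, unless it concerns the value of an unknown all of whose
shares are being watched.

\begin{Lemma}\label{push}
Let $E\subseteq E'$ be sets of equations and $S\subseteq S'\subseteq I$.
Suppose that the configurations $c$ and $c'$ are valid at every $e\in E'$,
agree on $R(E,S)$, and give the same value to every unknown $v$ that occurs in
$E'$ and has $I_v\subseteq S'$. Then there is an $\eta\in\Gamma$, vanishing on
$R(E,S)$, such that $\eta c$ and $c'$ agree on $R(E',S')$.
\end{Lemma}

\begin{proof}
Let $c=(x,f)$, $c'=(x',f')$ and $T'=I\setminus S'$. Consider an unknown $v$
occurring in $E'$. Put $T_v=I_v\setminus S$ if $v$ occurs in $E$, and
$T_v=I_v$ otherwise. Then $y=x_v+x'_v$ lies in $C_0(T_v)$. If
$I_v\subseteq S'$, then $\ep(y)=0$. If not, pick
$i\in I_v\setminus S'\subseteq T_v$; then $\ep$ vanishes on $y+\ep(y)[i]$. In
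either case Lemma \ref{acyclic} gives $a_v\in C_1(T_v)$ with
$y+\partial a_v\in C_0(T')$. Put $a_v=0$ for all other unknowns.

The element $(a,0)$ vanishes on the closed set $R(E,S)$, so it does not change
$c$ there. Replace $c$ by $(a,0)c$. The hypotheses still hold, and now
$x_v+x'_v\in C_0(T')$ for all $v$ occurring in $E'$.

Let $e=(u,v,w,b)\in E'$. Put $T_e=I\setminus S$ if $e\in E$, and $T_e=I$
otherwise. Then $T'\subseteq T_e$ and $f_e+f'_e\in D_1(T_e)$. By
(\ref{valid}),
\[ \partial(f_e+f'_e)=(x_u+x'_u)\otimes x_v+x'_u\otimes(x_v+x'_v)
   +(x_w+x'_w)\otimes[0]. \]
This vector lies in $D_0(T')$, and $\ep$ vanishes on it because it is a
boundary. By Lemma \ref{acyclic} it equals $\partial r_e$ for some
$r_e\in D_1(T')$. Now $f_e+f'_e+r_e$ lies in $D_1(T_e)$ and has boundary $0$,
so it equals $\partial g_e$ for some $g_e\in D_2(T_e)$. Put $g_e=0$ for
$e\notin E'$. The element $(0,g)$ vanishes on $R(E,S)$, fixes every $x_v$, and
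turns $f_e$ into $f'_e+r_e$ for $e\in E'$. So $\eta=(0,g)(a,0)$ is as
required.
\end{proof}

\subsection{The Axioms}\label{axioms}

We now turn a configuration into a structure that remembers it only up to the
action of $\Gamma$.

A \emph{patch} is a tuple $\pi=(e,i,j,U)$, where $e$ is an equation,
$i,j\in I$, and $U=U_\pi$ is a closed subset of $R(e,\{i,j\})$. If $U$ is all
of $R(e,\{i,j\})$, we speak of the \emph{full patch} $(e,i,j)$.

The set $R(e,I)$ has at most $3p^2+p^3+p^4\le\lambda$ members. Number them by
a fixed rule that uses only the basis vector concerned and, for a coordinate
of an unknown, the first position of that unknown in $e$. Relative to $e$,
each subset of $R(e,I)$, and each 0-1 function on a given subset, is then
coded by a number below $2^\lambda\le m$. In particular a patch is a tuple
over $V$.

The \emph{shape} of a pair of equations consists of their constants, the
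widths of their six unknowns, and the equalities among these unknowns. It is a
tuple of numbers, first-order definable from the pair. The following notions
involve at most two equations, and depend only on the shape and on the codes
and indices concerned: being a patch or a full patch; inclusion between
coordinate sets; being a restriction to $U$ of a group element or of a
configuration; further restriction; product and action in $\Gamma_U$; the
coefficient of $[i]$ in a vector $x_v$; and equality of the coefficients of
$[i]\otimes[j]$ in (\ref{valid}). Exhaustive search decides each of them in
time $2^{O(\lambda)}=m^{O(1)}$. These are the remaining numerical predicates
of the base. Thus all these notions are first-order definable in $V$.

\begin{Definition}
Let $c$ be a valid configuration. The structure $A(c)$ extends $V$ by new
elements $(\pi,\gamma)$, where $\pi$ is a patch and
$\gamma\in\Gamma_{U_\pi}$. We call $z=(\pi,\gamma)$ a \emph{frame over} $\pi$,
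and an \emph{identity frame} if $\gamma=1$. Four new relations give, by means
of the codes,
\begin{itemize}
\item the patch $\pi$ of $z$;
\item the \emph{translates} $\delta z=(\pi,\delta\gamma)$, for
$\delta\in\Gamma_{U_\pi}$;
\item the \emph{restrictions} $z|\pi'=(\pi',\gamma|U_{\pi'})$, for all patches
$\pi'$ with $U_{\pi'}\subseteq U_\pi$;
\item the \emph{label} $\lab(z)=\gamma\,(c|U_\pi)$.
\end{itemize}
\end{Definition}

For a fixed base, only the labels depend on $c$. We shall use two kinds of
isomorphism. First, each $\eta\in\Gamma$ gives an isomorphism
\begin{equation}\label{gauge}
A(c)\to A(\eta c),\qquad
(\pi,\gamma)\mapsto\bigl(\pi,\gamma\,(\eta|U_\pi)^{-1}\bigr),
\end{equation}
which is the identity on $V$. Second, an automorphism $\alpha$ of $V$ fixes
the numbers and permutes the unknowns and the equations, preserving widths and
shapes. It therefore permutes the configurations, and extends to an
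isomorphism $A(c)\to A(\alpha c)$. This isomorphism applies $\alpha$ to the
equation of a frame and leaves its indices and codes unchanged.

Let $\Phi_1$ be a first-order sentence saying that the four relations hold
only of arguments of the kinds just indicated, and that:
\begin{description}
\item[A1] The elements other than frames form a copy of some $V(M)$, and the
relations of $V(M)$ involve no frames.
\item[A2] Each frame lies over exactly one patch. The frames over a patch
$\pi$ form a nonempty set on which translation is a free and transitive action
of $\Gamma_{U_\pi}$.
\item[A3] A frame $z$ over $\pi$ has exactly one restriction $z|\pi'$ over
each $\pi'$ with $U_{\pi'}\subseteq U_\pi$. Moreover $z|\pi=z$,
$(z|\pi')|\pi''=z|\pi''$ and $(\delta z)|\pi'=(\delta|U_{\pi'})(z|\pi')$.
\item[A4] A frame $z$ over $\pi$ has exactly one label, which is the
restriction of a configuration to $U_\pi$. Moreover
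$\lab(\delta z)=\delta\,\lab(z)$ and $\lab(z|\pi')=\lab(z)|U_{\pi'}$.
\item[A5] The label of a frame over a full patch $(e,i,j)$ gives the two sides
of (\ref{valid}) the same coefficient of $[i]\otimes[j]$.
\end{description}
Every $A(c)$ satisfies $\Phi_1$. We show that there are no other models.

In a model of $\Phi_1$, call two frames, over $\pi$ and $\pi'$,
\emph{compatible} if they have the same restriction to every patch $\pi''$
with $U_{\pi''}\subseteq U_\pi\cap U_{\pi'}$. This is a first-order condition.
By A3 it suffices to test one patch with $U_{\pi''}=U_\pi\cap U_{\pi'}$. A set
of frames is \emph{coherent} if any two of its members are compatible. Call a
configuration \emph{standard} if it is valid and the values of the $O_t$ form
the standard orientation. The values of the $Y_t$ then form its table.

\begin{Lemma}\label{models}
Let $A\models\Phi_1$, and let $Z$ be a coherent set of frames of $A$, possibly
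empty. There are a standard configuration $c$ and an isomorphism $A\to A(c)$
that takes every member of $Z$ to an identity frame.
\end{Lemma}

\begin{proof}
Identify the elements other than frames with $V(M)$. Suppose that no member of
$Z$ lies over the patch $\pi=(e,i,j,U)$, and pick any frame $z$ over $\pi$. If
$z'\in Z$ lies over a patch with coordinate set $U'$, then $(e,i,j,U\cap U')$
is a patch. Let $\delta_{z'}\in\Gamma_{U\cap U'}$ carry the restriction of $z$
to this patch to the restriction of $z'$.

Let $z''\in Z$ have coordinate set $U''$. Over $(e,i,j,U\cap U'\cap U'')$, the
restrictions of $\delta_{z'}$ and $\delta_{z''}$ both carry the restriction of
$z$ to the common restriction of $z'$ and $z''$. By A2 they are equal. Thus
the 0-1 functions $\delta_{z'}$ agree wherever two of them are defined, and
they have a common extension $\delta\in\Gamma_U$. The frame $\delta z$ is
compatible with every member of $Z$. Repeating this step, we extend $Z$ to a
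coherent set with exactly one frame $z_\pi$ over each patch $\pi$.

By A4 and coherence, the labels of the $z_\pi$ agree on overlaps. Every
coordinate belongs to some patch, so these labels are the restrictions of one
configuration $c$. By A5, $c$ is valid. Coherence also gives
$z_\pi|\pi'=z_{\pi'}$. So by A2--A4 the map $\gamma z_\pi\mapsto(\pi,\gamma)$,
together with the identity on $V$, is an isomorphism $A\to A(c)$. Finally, the
values of the $O_t$ in $c$ form an orientation. Compose with the isomorphism
induced by an automorphism of $V$ that makes this orientation standard.
\end{proof}

Unknowns of bounded width can be read.

\begin{Lemma}\label{read}
For every $s$ there is a first-order formula $\Val_s(v)$ such that, for all
valid $c$ and all unknowns $v$ with $p_v\le s$, we have
$A(c)\models\Val_s(v)$ if and only if $v$ has value $1$ in $c$.
\end{Lemma}

\begin{proof}
The formula says that there is a coherent family of frames $z_i$ over the full
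patches $(e_v,i,i)$, for $i<p_v$, such that the number of $i$ for which
$\lab(z_i)$ gives $[i]$ the coefficient 1 in $x_v$ is odd. The identity frames
are coherent, so coherent families exist. In any coherent family, the group
components agree on overlaps and are therefore restrictions of one
$\gamma\in\Gamma$. The labels are then restrictions of $\gamma c$, and the
parity in question is the value of $v$ in $\gamma c$. This is its value in
$c$.
\end{proof}

\subsection{What $k$ Variables Can See}\label{see}

Fix $k\ge1$ and a base $M$ with $p>2k$, and put $L=2k\lambda$. Call an unknown
\emph{exposed} if its width is at most $2k$. The exposed unknowns are exactly
the $O_t$ and $Y_t$ with $|t|<L$. Let $\cC_k$ be the set of valid
configurations in which the exposed unknowns have the values given by the
standard orientation and its table. It contains all standard configurations,
and so is nonempty. It is invariant under $\Gamma$. It is also invariant under
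the group $G$ of those automorphisms of $V$ that fix all nodes of depth less
than $L$.

Let $\bar a$ be a tuple of length at most $k$ in the common universe of the
structures $A(c)$. Let $E(\bar a)$ be the set of equations $e$, and
$S(\bar a)$ the set of indices $i,j$, that occur in the patches $(e,i,j,U)$ of
the frames in $\bar a$. Put $R(\bar a)=R(E(\bar a),S(\bar a))$. Since
$|S(\bar a)|\le2k$,
\begin{equation}\label{exposed}
\text{every unknown $v$ with $I_v\subseteq S(\bar a)$ is exposed.}
\end{equation}

\begin{Lemma}\label{hide}
If $c,c'\in\cC_k$ agree on $R(\bar a)$, then $\bar a$ satisfies the same
first-order formulas with $k$ variables in $A(c)$ as in $A(c')$.
\end{Lemma}

\begin{proof}
We use induction on the formula, for all $c,c',\bar a$ at once. Dropping
entries of $\bar a$ only shrinks $R(\bar a)$, so we may assume that $\bar a$
lists just the values of the free variables. Atomic formulas are preserved
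because the labels of the frames in $\bar a$ are determined by $c|R(\bar a)$.
The Boolean steps are immediate.

Suppose that $A(c)\models\exists y\,\chi(\bar a,y)$, with witness $d$. The
tuple $\bar ad$ has length at most $k$. By (\ref{exposed}) and Lemma
\ref{push}, some $\eta\in\Gamma$ vanishes on $R(\bar a)$ and makes $\eta c$
agree with $c'$ on $R(\bar ad)$. The isomorphism (\ref{gauge}) fixes $\bar a$
and takes $d$ to an element $d'$ with $R(\bar ad')=R(\bar ad)$. Hence
$A(\eta c)\models\chi(\bar a,d')$, and the induction hypothesis gives
$A(c')\models\chi(\bar a,d')$. The other direction is symmetric.
\end{proof}

For $c\in\cC_k$, the \emph{view} of $(c,\bar a)$ is the tuple over $V$ that
lists
\begin{itemize}
\item the length of $\bar a$, and which of its entries are frames;
\item each entry that is not a frame, and the patch and group component of
each frame;
\item the restriction $c|R(e,\{i,j\})$, for each choice of an equation $e$ and
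indices $i,j$ from the patches just listed.
\end{itemize}
The items are arranged by their positions in $\bar a$, and the tuple is padded
with zeros to a length that depends only on $k$. By (\ref{pairs}), the view
determines $\bar a$ and $c|R(\bar a)$. For $\alpha\in G$, the view of
$(\alpha c,\alpha\bar a)$ is obtained by applying $\alpha$ to each entry of
the view of $(c,\bar a)$.

The \emph{summary} of a view records which entries are numbers, and their
values. For each node entry it records the depth and the first $L-1$ bits (all
the bits if there are fewer), and for each two node entries the length of
their longest common prefix. Since $L$ bits fit into $2k$ numbers, a summary
is a tuple of $N$ numbers, where $N$ does not depend on $M$.

Two views have the same summary if and only if they lie in the same $G$-orbit.
Indeed, $G$ preserves summaries. Conversely, if the summaries are equal, then
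matching corresponding prefixes of corresponding entries, and fixing the nodes
of depth less than $L$, is an isomorphism between two prefix-closed subtrees.
Any such isomorphism extends, level by level, to an automorphism of the
complete binary tree.

\begin{Lemma}\label{summaries}
\begin{enumerate}
\item For $c\in\cC_k$, the summary of the view of $(c,\bar a)$ determines
which first-order formulas with $k$ variables hold of $\bar a$ in $A(c)$.
\item For fixed $k$, one can compute from $M$, in polynomial time, a list of
views in which the summary of every view is represented.
\end{enumerate}
\end{Lemma}

\begin{proof}
1. If the views of $(c,\bar a)$ and $(c',\bar a')$ have the same summary, then
for some $\alpha\in G$ the pairs $(\alpha c,\alpha\bar a)$ and $(c',\bar a')$
have the same view. Apply the isomorphism $A(c)\to A(\alpha c)$ and then Lemma
\ref{hide}.

2. We handle nodes as strings and never write down all of $V$. Given a tuple
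over $V$ of bounded length, let $X$ consist of the prefixes of its nodes and
all nodes of depth less than $L$. As $2^L\le m^{2k}$, the set $X$ has
polynomial size. A node outside $X$ has the form $t\beta y$, where $t\in X$,
$\beta$ is a bit, and $t\beta\notin X$. An automorphism of the subtree rooted
at $t\beta$ moves this node to $t\beta0^{|y|}$ and fixes $X$ pointwise. So, up
to members of $G$ that fix the given tuple, there are only polynomially many
ways to add an entry, and we can list them. It follows that any fixed
first-order formula about $V$ can be evaluated in time $m^{O(1)}$. It also
follows that representatives of all $G$-orbits of tuples of a fixed length can
be listed in time $m^{O(1)}$.

It remains to recognize the views among these tuples. First check that the
tuple has the right format, so that it describes some $\bar a$. Then search
for a configuration $c'$ that is valid at the equations in $E(\bar a)$, gives
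the exposed unknowns occurring in them their standard values, and has the
listed restrictions. Only the at most $k\lambda$ coordinates in
$R(E(\bar a),I)$ matter, so there are at most $m^k$ cases. The standard value
of an exposed unknown is either read from its node or found by simulating a
machine for at most $2^L$ steps. So the search takes polynomial time.

If the tuple is a view, then $c'$ exists. Conversely, suppose that $c'$
exists, and take any $c\in\cC_k$. By (\ref{exposed}) and Lemma \ref{push} with
$E=S=\emptyset$, some $\eta c$ agrees with $c'$ on $R(\bar a)$. Since
$\eta c\in\cC_k$, the tuple is the view of $(\eta c,\bar a)$.
\end{proof}

\begin{Lemma}\label{evaluate}
For every $\lfp$ formula $\varphi(\bar x)$ there are a number $k$ and a
polynomial-time algorithm that, given a base $M$ with $p>2k$ and the summary
of the view of a pair $(c,\bar a)$ with $c\in\cC_k$, decides whether
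$A(c)\models\varphi(\bar a)$.
\end{Lemma}

\begin{proof}
Put $\varphi$ in the form of Fact \ref{normal}. Choose $k$ at least as large
as all arities, and so large that every subformula is equivalent to a
first-order formula with $k$ variables whenever its relation variables and
fixed points are replaced by stages. For a fixed $M$, each fixed point equals
one and the same stage in all the $A(c)$. By Lemma \ref{summaries}, the truth
of each subformula at each stage depends only on the summary, uniformly for
$c\in\cC_k$.

We compute the corresponding sets of summaries, using the list of views. From
the view of a tuple we can read off the view of any tuple formed from its
entries, and we can decide the atomic formulas of $A(c)$ in polynomial time.
An atom with a relation variable is looked up in the set for the current
stage. Connectives are set operations. A summary satisfies $\exists y\,\chi$
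if and only if it arises by dropping the entry $y$ from a listed view that
satisfies $\chi$. Finally, the stages of a fixed point give an increasing
sequence of sets of summaries, which becomes constant after polynomially many
steps.
\end{proof}

\subsection{Proofs of Theorems \ref{general} and \ref{main}}\label{proofs}

\begin{proof}[Proof of Theorem \ref{general}]
Let the models of $\Phi$ be those of $\Phi_1$, together with the models of
$\Phi_0$ of size less than $m_0$. In the latter, $B$ is the whole universe and
the other new relations are empty. Every base has a valid configuration, so
claim 1 holds. We have $|V|\le m+m^p$, and a frame of $A(c)$ is specified by a
tuple over $V$ of fixed length. By Lemma \ref{models}, a model of $\Phi_1$
thus has $m^{O(p)}$ elements. Since $p$ tends to infinity and $p^2\le F(m)$,
claim 3 follows. In particular, each $m$ accounts for only finitely many
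models up to isomorphism.

For claim 2, let $\varphi(\bar x)$ be an $\lfp$ formula, and take $k$ from
Lemma \ref{evaluate}. Write summaries as strings of $N(\lambda+1)$ bits. Let
$\mu$ be the number of a machine that, on input $(M,y)$, reads a summary from
the beginning of $y$, ignores the rest of $y$, and runs the algorithm of Lemma
\ref{evaluate}. It takes at most $m^d$ steps, for some constant $d$. Put
$s=2\max(N,d)$, so that
\[ s\lambda\ge N(\lambda+1)\qquad\text{and}\qquad 2^{s\lambda}\ge m^d . \]
Discarding finitely many models, we may assume that $m\ge m_0$,
$p>\max(2k,s)$ and $\lambda>\mu+1$.

Let $\varphi^*(\bar a)$ say that there are frames $\bar z$, numbers $\bar n$
and a node $t$ with the following properties.
\begin{enumerate}
\item[(a)] $\bar z$ is a coherent family with one frame over each full patch
$(e,i,j)$, for $e\in E(\bar a)$ and $i,j\in S(\bar a)$.
\item[(b)] $\bar n$ is the summary of the view of $\bar a$ relative to
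$\bar z$. That is, the labels of $\bar z$ serve as the restrictions
$c|R(e,\{i,j\})$. The group component of a frame $a$ of $\bar a$ over
$\pi=(e,i,j,U)$ is taken to be the $\gamma$ with $a=\gamma(z|\pi)$, where $z$
is the member of $\bar z$ over the full patch $(e,i,j)$. The first $L-1$ bits
of a node are given by $\Val_{2k}(O_{t'})$ for its prefixes $t'$.
\item[(c)] $t$ has depth $\mu+1+s\lambda$, and the bits $\Val_{s+1}(O_{t'})$,
for the nonempty prefixes $t'$ of $t$, spell $1^\mu0y$. Here $y$ is the string
for $\bar n$, padded with zeros to length $s\lambda$.
\item[(d)] $\Val_{s+1}(Y_t)$ holds.
\end{enumerate}
There are at most $4k^3$ frames in (a). Depths and longest common prefixes are
definable in $V$, and addition and the bit predicate suffice to compare the
strings. So $\varphi^*$ is first-order.

Let $A\models\Phi_1$. By Lemma \ref{models}, $A$ is isomorphic to some $A(c)$,
so there are frames satisfying (a). Take any such $\bar z$. By Lemma
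\ref{models} again, we may assume that $A=A(c)$ with $c$ standard and that
$\bar z$ consists of identity frames. By Lemma \ref{read}, (b) now holds
exactly when $\bar n$ is the summary of the view of $(c,\bar a)$. The depth in
(c) is less than $(s+1)\lambda\le h$, so nodes of that depth exist, and the
unknowns in (c) and (d) have width at most $s+1$. Hence (c) holds exactly for
$t=1^\mu0y$, and (d) says that this node is in the table. By the choice of
$\mu$ and $s$, it is in the table if and only if $A\models\varphi(\bar a)$.

The constants $k,N,d,\mu,s$ can be computed from $\varphi$. So can the
finitely many discarded models, and a first-order definition of $\varphi$ on
them. Thus the translation is computable.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Apply Theorem \ref{general} to the linear orders with at least two elements.
The formula $B(x)\wedge\forall y\,(y<x\to X(y))$ needs $m$ stages to close, so
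$\Mod(\Phi)$ has unbounded inductions.

Let $R_1,\dots,R_q$ be the vocabulary of $\Phi$, and $r$ its largest arity.
Code a structure $A$ as a directed graph $\hat A$. The elements of $A$ are
vertices, each with a loop. For each $i$ and each tuple $\bar a\in R_i$, add a
new directed path with $r+i$ vertices and no loops, with an edge from its
$j$th vertex to $a_j$ for each entry $a_j$ of $\bar a$. The paths have bounded
length. So $A$ is first-order definable in $\hat A$, and the graphs $\hat A$
with $A\models\Phi$ are, up to isomorphism, the models of a first-order
sentence $\Psi$. They have unbounded inductions.

Each vertex of $\hat A$ is specified by one of finitely many kinds and a tuple
from $A$, and this correspondence is first-order definable in $\hat A$. Coding
the kinds by tuples of the numbers 0 and 1 gives a first-order interpretation
of $\hat A$ in $A$. An $\lfp$ formula about vertices of $\hat A$ thus becomes
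an $\lfp$ formula about the corresponding tuples of $A$. Replace the latter by
its first-order equivalent, and translate back to $\hat A$.
\end{proof}

\section{Two Consequences, a Barrier and an Open Problem}\label{consequences}

The randomized construction of \cite{GIS} presents an arbitrary class as a
relativized reduct of a class that satisfies M2. We can say exactly when the
larger class can be taken finitely axiomatizable.

\begin{Corollary}
A class $K$ of $\tau$-structures is recursively enumerable if and only if
there are a first-order sentence $\Phi$ and a unary predicate $W$ such that
$\fo=\lfp$ on $\Mod(\Phi)$, and $K$ is the class of $\tau$-reducts of the
substructures $A|W$ with $A\models\Phi$.
\end{Corollary}

\begin{proof}
The models of a sentence can be enumerated, which gives one direction. For the
other, take a machine that accepts exactly the encodings of members of $K$.
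Consider the structures of vocabulary $\tau\cup\{W,<\}$, ordered by the new
symbol $<$, in which $W$ is nonempty and the machine accepts the
$\tau$-structure on $W$ within as many steps as there are elements in all.
This class is in $\ptime$. By Fact \ref{implicit} it is the class of reducts
of the models of some $\Phi_0$. Apply Theorem \ref{general}.
\end{proof}

If $\ptime\ne\pspace$, then $\fo=\lfp\ne\iter$ on some class \cite{GIS}. This
too can be achieved with one axiom.

\begin{Corollary}
There is a first-order sentence $\Phi$ such that $\fo=\lfp$ on $\Mod(\Phi)$,
while $\fo=\iter$ on $\Mod(\Phi)$ if and only if $\ptime=\pspace$.
\end{Corollary}

\begin{proof}
Apply Theorem \ref{general} to the class of all ordered graphs. If
$\ptime=\pspace$, use Fact \ref{capture}. Conversely, let $Q$ be a $\pspace$
property of ordered graphs. An $\iter$ sentence says that the graph on $B$ has
property $Q$. If this sentence is equivalent to a first-order one, then Lemma
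\ref{evaluate}, applied to the empty tuple, decides it in polynomial time from
any sufficiently large base. The base is computable from the graph in
polynomial time. So $Q\in\ptime$.
\end{proof}

The counterexample of \cite{GIS} extends to any countable set of $\Linf$
formulas. Theorem \ref{main} does not. For each of the countably many
sentences $\Psi$ whose models have unbounded inductions, some $\Linf$ formula
is not first-order on $\Mod(\Psi)$ \cite{McC}, and the set of these formulas
defeats every $\Psi$. Two other strengthenings meet a barrier. The proof is a
diagonalization in the spirit of the result of Dawar and Hella \cite{DH} on
ordered classes.

\begin{Theorem}
Let $\Phi$ be a first-order sentence with arbitrarily large models. Each of
the following implies $\ptime\ne\pspace$.
\begin{enumerate}
\item Every $\fpc$ sentence is equivalent on $\Mod(\Phi)$ to a first-order
sentence.
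\item $\fo=\lfp$ on $\Mod(\Phi)$, and for some $\ep>0$ a first-order formula
defines, in every model of size $n$, a linear order on a set of at least
$n^\ep$ elements.
\end{enumerate}
\end{Theorem}

\begin{proof}
Let $\nu(A)$ be the size of $A$ in case 1, and the size of the ordered set in
case 2. The size of a model $A$ is polynomially bounded in $\nu(A)$. Let
$m_1<m_2<\cdots$ be the values of $\nu$ on $\Mod(\Phi)$, and let $A_i$ be the
model with $\nu(A_i)=m_i$ that has the least encoding. Let $\sigma_i$ be the
$i$th string in length-lexicographic order if that string is a first-order
sentence in the vocabulary of $\Phi$, and a tautology otherwise. Put
\[ Q=\{m_i\mid A_i\not\models\sigma_i\}. \]
Given $m$ in unary, exhaustive search in polynomial space finds whether $m$ is
some $m_i$, finds $i$ and $A_i$, and evaluates $\sigma_i$. If
$\ptime=\pspace$, then by Fact \ref{capture} the condition $\nu(A)\in Q$ is
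expressed by a fixed point sentence, over the number sort in case 1 and over
the ordered set in case 2. For every $i$, this sentence disagrees with
$\sigma_i$ on $A_i$. That contradicts the hypothesis.
\end{proof}

Our tree has $m^{O(p)}$ nodes. This is enough to check computations that take
polynomial time, but not to write out those that use polynomial space. So the
following remains open.

\begin{Question}
Is there a first-order sentence $\Phi$ such that $\Mod(\Phi)$ has unbounded
inductions and $\fo=\iter$ on $\Mod(\Phi)$?
\end{Question}

By Theorem \ref{main} and Fact \ref{capture}, a negative answer would imply
$\ptime\ne\pspace$.

\begin{thebibliography}{99}

\bibitem{AV} S. Abiteboul and V. Vianu, Generic computation and its
complexity, \emph{23rd ACM Symp. on Theory of Computing} (1991), 209--219.

\bibitem{Bar} J. Barwise, On Moschovakis closure ordinals, \emph{J. Symbolic
Logic} 42 (1977), 292--296.

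\bibitem{BK} S. Bhaskar and A. Kruckman, Tameness in least fixed-point logic
and McColm's conjecture, \emph{Logical Methods in Computer Science} 17(1)
(2021), 2:1--2:16.

\bibitem{CFI} J.-Y. Cai, M. F\"urer and N. Immerman, An optimal lower bound on
the number of variables for graph identification, \emph{Combinatorica} 12
(1992), 389--410.

\bibitem{CF} Y. Chen and J. Flum, On the ordered conjecture, \emph{27th Symp.
on Logic in Computer Science} (2012), 225--234.

\bibitem{DH} A. Dawar and L. Hella, The expressive power of finitely many
generalized quantifiers, \emph{Information and Computation} 123 (1995),
172--184.

\bibitem{DLW} A. Dawar, S. Lindell and S. Weinstein, First order logic, fixed
point logic and linear order, \emph{Computer Science Logic '95}, LNCS 1092
(1996), 161--177.

\bibitem{GMW} O. Goldreich, S. Micali and A. Wigderson, How to play any mental
game, \emph{19th ACM Symp. on Theory of Computing} (1987), 218--229.

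\bibitem{Gro} M. Grohe, Large finite structures with few $L^k$-types,
\emph{12th Symp. on Logic in Computer Science} (1997), 216--227.

\bibitem{GIS} Y. Gurevich, N. Immerman and S. Shelah, McColm's conjecture,
\emph{9th Symp. on Logic in Computer Science} (1994), 10--19;
arXiv:math/9411235.

\bibitem{Imm} N. Immerman, Relational queries computable in polynomial time,
\emph{Information and Control} 68 (1986), 86--104.

\bibitem{IKOS} Y. Ishai, E. Kushilevitz, R. Ostrovsky and A. Sahai,
Zero-knowledge from secure multiparty computation, \emph{39th ACM Symp. on
Theory of Computing} (2007), 21--30.

\bibitem{Kol} Ph. Kolaitis, Implicit definability on finite structures and
unambiguous computations, \emph{5th Symp. on Logic in Computer Science}
(1990), 168--180.

\bibitem{KV} Ph. Kolaitis and M. Vardi, Fixpoint logic vs.\ infinitary logic
in finite-model theory, \emph{7th Symp. on Logic in Computer Science} (1992),
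46--57.

\bibitem{LW} S. Lindell and S. Weinstein, The role of decidability in first
order separations over classes of finite structures, \emph{15th Symp. on Logic
in Computer Science} (2000), 45--50.

\bibitem{McC} G. McColm, When is arithmetic possible?, \emph{Annals of Pure
and Applied Logic} 50 (1990), 29--51.

\bibitem{She} S. Shelah, FPL may be equivalent to FO but not equivalent to
PFP, arXiv:math/0404205.

\bibitem{Var} M. Vardi, The complexity of relational query languages,
\emph{14th ACM Symp. on Theory of Computing} (1982), 137--146.

\end{thebibliography}
\end{document}
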